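\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\title[Degenerate Eisenstein series for $Sp(2n)$]{Degenerate Eisenstein series for $Sp(2n)$\\ in the whole complex plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, at every complex point, the exact order of the degenerate Eisenstein series attached to any maximal parabolic subgroup of $Sp_{2n}$ and any Hecke character of any number field. At the points of finite order in the left half--plane we also express the image as a tensor product of local representations.
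\end{abstract}

\maketitle

\section{Introduction}

Eisenstein series induced from a character of a maximal parabolic subgroup of $Sp_{2n}$ enter the doubling method and the regularized Siegel--Weil formula, and much is known about them in the right half--plane. For the Siegel parabolic subgroup the poles were found by Kudla and Rallis \cite{KR} and by Ikeda \cite{Ik}, and the images by Kudla and Rallis \cite{KR2} and by Hanzer \cite{Ha1}. The other maximal parabolic subgroups are studied over $\Q$ in \cite{Ha2}, and Hegde \cite{He} treats the spherical section on all split groups. For $Sp_4$ over $\Q$, Hanzer and Mui\'c \cite{HM} describe poles and images at all real $s$, including $s<0$.

The difficulty in the left half--plane is archimedean. There the normalized intertwining operators have poles of high order, and \cite{HM} reads these off from the composition series for $Sp_4(\R)$. The closest result in higher rank is due to Hsu \cite{Hs}. For classical groups he bounds the poles of the local operators from above and locates the possible poles of the normalized Eisenstein series. At finite places he describes the local operators by socle filtrations. At archimedean places he conjectures such a description and checks it in examples.

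We compute the exact orders without using composition series. Consider the Levi subgroup $GL_k\times Sp_{2m}$, and let $d(s)$ be the product of Hecke $L$--functions in \eqref{ad}. We prove that the order of the pole at a point $s_0$ with $\re s_0\le 0$ is
\[
l(s_0)=\sup_S\ \ord_{s_0}d^S(s)-\kappa(s_0).
\]
Here $d^S$ is $d$ without the Euler factors in the finite set $S$. The term $\kappa(s_0)$ counts certain complex places, and it vanishes unless $k$ is even and $k>2m$. A negative order is the order of a zero common to all sections. For $Sp_4$ over $\Q$ the formula already corrects some of the orders in \cite{HM}.

The paper is arranged as follows. Section \ref{prelim} fixes the notation and the normalizing factors. Section \ref{local} is local, and its main point is Proposition \ref{arch}, which gives the archimedean orders. We tensor with a finite--dimensional representation, as Vogan and Wallach \cite{VW} do, and use a norm inequality of the kind known from Vogan's work on the weakly fair range \cite{Vo}. This moves the problem to the unitary axis or to $s=-1/2$. One case at $s=-1/2$ needs a computation on a small $K$--type in the manner of Barbasch \cite{Ba}. Section \ref{global} contains the main results, Theorems \ref{right} and \ref{left}. For $\re s_0>0$ the first of them overlaps with the papers quoted above; we prove it because the second depends on it for all sections and all number fields. Section \ref{examples} gives examples and the comparison with \cite{HM}.

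Our answer is complete for the orders, but not for the images. We do not describe the residues in the right half--plane, or the images at points of infinite order. We identify the proper archimedean components of the image with socles when $k$ is odd. For even $k$ they are given only as images of local operators.

\section{Preliminaries}\label{prelim}

Let $F$ be a number field with ring of adeles $\A$. Let $G=Sp_{2n}$ be the group of the antidiagonal symplectic form with entries $1,\dots,1,-1,\dots,-1$. We write $B=TU$ for the upper triangular Borel subgroup, $W$ for the Weyl group, and $K$ for the standard maximal compact subgroup. Fix $1\le k\le n$ and put $m=n-k$. Let $P=M_kU_k$ be the standard parabolic subgroup with $M_k=GL_k\times Sp_{2m}$. Put
\[
\omega=e_1+\dots+e_k,\qquad \rho=m+\tfrac{k+1}2,
\]
and let $\rho_M$ be the half sum of the positive roots of $M_k$. As in \cite{HM}, $\nu=|\det|$, and $\times$, $\rtimes$ denote normalized induction. All vectors are $K$--finite. The symbol $[\ \cdot\ ]$ is $1$ if the enclosed condition holds and $0$ otherwise.

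For a unitary Hecke character $\chi$ let $I(s,\chi)=\chi\nu^s1_{GL_k}\rtimes 1_{Sp_{2m}}$. It is contained in the principal series induced from
\[
\Lambda_s=\chi\nu^{s-\frac{k-1}2}\otimes\dots\otimes\chi\nu^{s+\frac{k-1}2}\otimes\nu^{-m}\otimes\dots\otimes\nu^{-1}.
\]
The real part of $\Lambda_s$ is $(\re s)\omega-\rho_M$. When a point $s_0$ is fixed we put
\[
\mu=\chi\nu^{s_0},\qquad I(\mu)=I(s_0,\chi),\qquad \pol=-\ord_{s_0}.
\]
For a family of operators, $\pol$ is the supremum over holomorphic sections.

Let $E(s,f)(g)=\sum_{\gamma\in P(F)\backslash G(F)}f_s(\gamma g)$, continued meromorphically. Following \cite{HM}, its \emph{order} at $s_0$ is
\[
l(s_0)=\sup_{f,g}\ \pol E(s,f)(g)\in\Z\cup\{\infty\},
\]
where $f$ runs over the sections holomorphic at $s_0$. If $l=l(s_0)$ is finite, then
\begin{equation}\label{lead}
f_{s_0}\longmapsto \big((s-s_0)^lE(s,f)\big)\big|_{s=s_0}
\end{equation}
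intertwines $I(\mu)$ with the space of automorphic forms.

Let $W^P$ be the set of $w\in W$ which keep the positive roots of $M_k$ positive, and let $w_0$ be its longest element. We use the following general facts \cite{MW}. The series has the same poles as its constant term
\begin{equation}\label{const}
E_{const}(s,f)=\sum_{w\in W^P}M(\Lambda_s,w)f .
\end{equation}
The operator $M(s)=M(\Lambda_s,w_0)$ maps $I(s,\chi)$ to $I(-s,\chi^{-1})$, and
\begin{equation}\label{fe}
E(s,f)=E(-s,M(s)f).
\end{equation}
Both $E$ and $M(s)$ are holomorphic on $\re s=0$.

We turn to the normalizing factors. Put
\[
X_1=\{\rho-j:\ 0\le j<\min(k,2m+1)\},\qquad
X_2=\{\tfrac{k+1}2-i:\ 1\le i\le \lfloor k/2\rfloor\},
\]
with $i,j\in\Z$. Both sets lie in $\frac{k+1}2+\Z$. The elements of $X_1$ are $\ge1$, and $1\in X_1$ exactly when $k=2m+1$. The elements of $X_2$ are $\ge\frac12$, and $\frac12\in X_2$ exactly when $k$ is even. With complete $L$--functions, set
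\begin{equation}\label{ad}
\begin{aligned}
d(s)&=\prod_{c\in X_1}L(s+c,\chi)\prod_{c\in X_2}L(2s+2c,\chi^2),\\
a(s)&=\prod_{c\in X_1}L(s+1-c,\chi)\prod_{c\in X_2}L(2s+1-2c,\chi^2),
\end{aligned}
\end{equation}
and let $d_v$, $a_v$ be the local factors. The product of the quotients $L(0,\Lambda_s\circ\alpha^\vee)/L(1,\Lambda_s\circ\alpha^\vee)$ over the roots $\alpha$ of $U_k$ telescopes to $a(s)/d(s)$. Hence
\[
\N_v(s)=\frac{d_v(s)}{a_v(s)}M_v(s)
\]
is the usual normalized operator \cite{Sh}, with the $\varepsilon$--factors omitted. We write $\doteq$ for equality up to an entire scalar function without zeros. The operator $\N_v(s)$ is a product of normalized operators of rank one. The one attached to $\alpha$ has at most simple poles, located at poles of $L_v(1,\Lambda_s\circ\alpha^\vee)$. Moreover,
\begin{equation}\label{MN}
\N_v(-s,\chi^{-1})\N_v(s,\chi)\doteq 1,\qquad
M(s)\doteq\frac{a(s)}{d(s)}\bigotimes_v\N_v(s).
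\end{equation}

Two further properties follow by a change of variables in the defining integral. The transpose of $M_v(s)$ is $\pm M_v(s)$. Conjugation by the similitude $\delta_\lambda=\mathrm{diag}(\lambda I_n,I_n)$ preserves the induced spaces and multiplies $M_v(s)$ by $(\chi_v\nu^s)(\lambda)^{\pm k}$. At archimedean places we use this only for $\lambda=-1$.

\begin{lem}\label{exp}
For $x\in\R$ and $w\in W^P$ put $h_w(x)=\langle w(x\omega-\rho_M),\omega\rangle$. Then $h_w(x)\le k|x|$. Equality holds exactly for $w=1$ if $x>0$, for $w=w_0$ if $x<0$, and for $w\in\{1,w_0\}$ if $x=0$.
\end{lem}

\begin{proof}
We have $|\langle w\omega,\omega\rangle|\le k$. The value $k$ is taken only at $w=1$, and the value $-k$ only at $w=w_0$. Since $2w\rho_M$ is a sum of positive roots, $\langle w\rho_M,\omega\rangle\ge0$. Equality means that $w$ preserves the roots of $M_k$, that is, $w\omega=\pm\omega$.
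\end{proof}

Our inductions rest on two cases in which the flag variety is a projective space $\mathbb P^{N-1}$. To each we attach a character $\eta$ and a parameter $t$.
\begin{itemize}
\item For $I(s,\chi)$ with $k=1$, put $(\eta,t,N)=(\chi,\ s+m+1,\ 2m+2)$.
\item For the representation $\chi_1\nu^{z_1}\times\chi_2\nu^{z_2}$ of $GL_{p+1}$, with block sizes $(p,1)$ or $(1,p)$, put $(\eta,t,N)=(\chi_1\chi_2^{-1},\ z_1-z_2+\frac{p+1}2,\ p+1)$.
\end{itemize}

\begin{lem}\label{proj}
In these two cases the following holds.
\begin{enumerate}
\item The local normalized operator divided by $L_v(t,\eta)$ is entire.
\item For $\re t\ge1$ the order of the Eisenstein series is at most $[\eta\nu^t=\nu^N]-[\eta\nu^t=\nu]$.
\end{enumerate}
\end{lem}

\begin{proof}
Local sections are homogeneous functions on $F_v^N\setminus\{0\}$. The unnormalized operator integrates them over $\mathbb P^{N-1}(F_v)$ against $\eta_v\nu^{t-N}$ composed with a linear form. By Tate's theory it becomes entire on division by $L_v(t-N+1,\eta)$. The normalizing factor is $L_v(t,\eta)/L_v(t-N+1,\eta)$, which gives (1).

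Near a given point, and for $S$ large, $L^S(t,\eta)$ times the Eisenstein series is a holomorphic combination of series attached to Schwartz functions on $\A^N$. These have at most simple poles, and only where $\eta\nu^t\in\{1,\nu^N\}$ \cite[\S4]{JS}. On $\re t\ge1$ the function $L^S(t,\eta)$ has no zeros, and it has a pole where $\eta\nu^t=\nu$. This gives (2).
\end{proof}

\section{Local intertwining operators}\label{local}

In this section we fix a place $v$ and omit it from the notation; $\chi$ is a unitary character of $F_v^\times$. Put $p(\mu)=\pol M(s)$, so that
\[
\pol\N=p(\mu)+\pol d-\pol a.
\]
The leading Laurent coefficient of $M(s)$ at $s_0$ is a non--zero intertwining operator $A(\mu):I(\mu)\to I(\mu^{-1})$. We denote its image by $J(\mu)$.

Let $k\ge2$, and write $\N_k$ to show the dependence on $k$, with $m$ fixed. Embed $I(s,\chi)$ in
\[
\chi\nu^{s-\frac12}1_{GL_{k-1}}\times\chi\nu^{s+\frac{k-1}2}\rtimes1
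\quad\text{or in}\quad
\chi\nu^{s-\frac{k-1}2}\times\chi\nu^{s+\frac12}1_{GL_{k-1}}\rtimes1 .
\]
In either case $w_0$ is the reduced product of three steps: invert the second block, interchange the two blocks, and invert the block which is now second. Lemma \ref{proj}(1) gives
\begin{align}
\pol\N_k(s)&\le\pol\N_{k-1}(s-\tfrac12)+\pol\big(L(2s+k-1,\chi^2)L(s+\rho,\chi)\big),\label{F1}\\
\pol\N_k(s)&\le\pol\N_{k-1}(s+\tfrac12)+\pol\big(L(2s+1,\chi^2)L(s+\rho-k+1,\chi)\big).\label{F2}
\end{align}

\begin{lem}\label{hol}
The operator $\N(s)$ is holomorphic for $\re s>-\frac12$, and invertible for $|\re s|<\frac12$. If $\chi$ is a power of $\nu$, or if $v$ is real, it is non--zero at every point with $\re s>-\frac12$.
\end{lem}

\begin{proof}
The factors of rank one can have poles only if $2\re s\in\Z$. This settles $-\frac12<\re s<0$. On $\re s=0$ the adjoint of $\N(s,\chi)$ is $\pm\N(-s,\chi^{-1})$. By \eqref{MN}, $\N(s)$ is locally bounded along this line, so it has no pole there. For $\re s>0$ use \eqref{F1} and induction on $k$, starting from Lemma \ref{proj}(1). Invertibility follows from \eqref{MN}.

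If $\chi$ is a power of $\nu$, the spherical vector is not killed. It remains to consider $v$ real and $\chi=\mathrm{sgn}$. The representation $\bigwedge^k\C^n$ of $K=U(n)$ occurs in $I(s,\chi)$, and it occurs once in each principal series through which $\N(s)$ passes. Its weights under each root subgroup $SO(2)$ lie in $\{0,\pm1\}$. On these weights the normalized operators of $SL_2(\R)$ are non--zero constants.
\end{proof}

\subsection{Non--archimedean places}
The next statement is contained in the results of \cite{Hs}. We include a short proof.

\begin{prop}\label{padic}
Let $v$ be finite and $\re s_0<0$. Then $\pol\N=\pol d$, and $J(\mu)$ is the unique irreducible subrepresentation of $I(\mu^{-1})$.
\end{prop}

\begin{proof}
Since $a$ has no pole at $s_0$, the first claim says that $p(\mu)=0$. If $f$ is supported in the open Bruhat cell, $M(s)f(1)$ is an integral over a compact set. It is holomorphic, and non--zero at $s_0$ for suitable $f$. So $p(\mu)\ge0$; this holds for every $s_0$.

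The Bruhat filtration of the Jacquet module of $I(\mu)$ along $B$ has the quotients $w\Lambda_{s_0}$, $w\in W^P$, and the open cell contributes $\Lambda'=w_0\Lambda_{s_0}$. If $p(\mu)>0$, the non--zero functional $f\mapsto A(\mu)f(1)$ kills the sections supported in the open cell. Then $\Lambda'=w\Lambda_{s_0}$ for some $w\ne w_0$, contrary to Lemma \ref{exp}.

By the same lemma, $\Lambda'$ occurs once in the Jacquet module of $I(\mu^{-1})$. By Frobenius reciprocity it occurs in that of every non--zero subrepresentation. So there is a unique irreducible subrepresentation $V$, and $\Lambda'$ does not occur for $J(\mu)/V$. By second adjointness, $\Lambda'$ occurs for every non--zero quotient of $I(\mu)$. Hence $J(\mu)=V$.
\end{proof}

\subsection{Archimedean places}
Let $\sigma:F_v\to\C$ be a continuous embedding. Write $\mu=\mathrm{sgn}^\epsilon\nu^x$ with $\epsilon\in\{0,1\}$ if $v$ is real. Write $\mu=\sigma^x\bar\sigma^y$ with $x-y\in\Z$ if $v$ is complex. In both cases, replacing $\mu$ by $\mu\sigma$ replaces $x$ by $x+1$.

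Let $\Phi$ be the irreducible algebraic representation of $G$ with highest weight $\omega$, so that $\bigwedge^k\C^{2n}=\Phi\oplus\bigwedge^{k-2}\C^{2n}$. We let $G(F_v)$ act on it through $\sigma$. Call the pair $(k,m)$ \emph{special} if $k$ is even and $k\le2m$.

The algebra of $M_k$--invariants in $\bigwedge\C^{2n}$ is $\C[\Omega_1,\Omega_2]/(\Omega_1^{k+1},\Omega_2^{m+1})$, where $\Omega_1$, $\Omega_2$ are the invariant bivectors of $\C^{2k}$ and $\C^{2m}$. Comparing the degrees $k$ and $k-2$, we see that $\Phi$ has a non--zero $M_k$--fixed vector exactly when $(k,m)$ is special.

\begin{lem}\label{trans}
\begin{enumerate}
\item We always have $p(\mu\sigma)\le p(\mu)$.
\item Assume that $x$ is real and $x<-\frac12$, or that $x=-\frac12$ and $(k,m)$ is not special. Then $p(\mu\sigma)=p(\mu)$. Moreover, there is an exact functor on Harish-Chandra modules which takes the inclusion $J(\mu)\subset I(\mu^{-1})$ to $J(\mu\sigma)\subset I((\mu\sigma)^{-1})$ and kills no non--zero submodule of $I(\mu^{-1})$.
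\end{enumerate}
\end{lem}

\begin{proof}
Identify $I(\mu)\otimes\Phi$ with $\Ind_P^G(\mu\otimes\Phi|_P)$ by sending $f\otimes u$ to the function $g\mapsto f(g)\,gu$. A highest weight vector $u_0$ and the projection $\mathrm{pr}$ of $\Phi$ onto its lowest weight give intertwining maps
\[
\iota:I(\mu\sigma)\hookrightarrow I(\mu)\otimes\Phi,\qquad
\pi:I(\mu^{-1})\otimes\Phi\twoheadrightarrow I((\mu\sigma)^{-1}).
\]
In the compact picture they do not depend on $s$. Since $\pi(f\otimes u)(g)=f(g)\,\mathrm{pr}(gu)$,
\begin{equation}\label{nonzero}
\pi(V\otimes\Phi)\ne0\quad\text{for every subspace }0\ne V\subset I(\mu^{-1}).
\end{equation}
For $\re s$ large we have
\[
(M\otimes1)\iota f(g)=\int_{U_k(F_v)} f(w_0^{-1}bg)\,b^{-1}w_0u_0\,db,
\]
and $\mathrm{pr}(b^{-1}w_0u_0)$ is a non--zero constant. Therefore $\pi(M\otimes1)\iota$ is a constant non--zero multiple of the operator $M$ for the family through $\mu\sigma$. This proves (1). It also shows that equality holds as soon as $\pi(A(\mu)\otimes1)\iota\neq0$, and that this operator is then proportional to $A(\mu\sigma)$.

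The module $I(\mu)\otimes\Phi$ has a filtration with quotients $\Ind_P^G(\mu\otimes\Phi_\beta)$, where $\Phi_\beta$ runs over the $M_k$--constituents of $\Phi$ and $\beta$ is the highest weight. Consider the Casimir element of the copy of $\mathfrak{sp}_{2n}(\C)$ attached to $\sigma$. Up to an additive constant, it acts on such a quotient by $|x\omega+\rho_M+\beta|^2$. The image of $\iota$ is the piece $\beta=\omega$. The difference between the eigenvalues for $\beta$ and for $\omega$ is
\[
-(2x+1)\big(k-\langle\omega,\beta\rangle\big)+\big(|\beta|^2-\langle\omega,\beta\rangle\big)+2\langle\rho_M,\beta\rangle .
\]
The coordinates of $\beta$ lie in $\{0,\pm1\}$, at most $k$ of them are non--zero, and $\beta$ is $M_k$--dominant. So all three terms are $\ge0$.

Let $\beta\ne\omega$. If $x<-\frac12$, the first term is positive. If the last two terms vanish, then $\beta$ is a multiple of $\omega$ other than $\pm\omega$. So $\beta=0$ and $(k,m)$ is special. Under the hypothesis of (2), the image of $\iota$ is therefore a full generalized eigenspace of the Casimir element.

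The map $\pi(A(\mu)\otimes1)$ kills the other generalized eigenspaces, because $I(\mu\sigma)$ and $I((\mu\sigma)^{-1})$ have the same infinitesimal character. Hence $\pi(A(\mu)\otimes1)\iota$ has the image $\pi(J(\mu)\otimes\Phi)$, which is non--zero by \eqref{nonzero}. Thus $p(\mu\sigma)=p(\mu)$ and $J(\mu\sigma)=\pi(J(\mu)\otimes\Phi)$.

For the functor take the generalized eigenspace in $V\otimes\Phi$ with this eigenvalue. Up to a scalar $\pi$ is the transpose of $\iota$, so it identifies that eigenspace for $V=I(\mu^{-1})$ with $I((\mu\sigma)^{-1})$. The last claim is \eqref{nonzero}.
\end{proof}

\begin{lem}\label{special}
Let $(k,m)$ be special, $\chi^2=1$ and $s_0=-\frac12$. Then $\pol\N\le1=\pol d$. If $v$ is complex, then $\pol\N=1$.
\end{lem}

\begin{proof}
The only factor of $d$ with a pole is $L(2s+1,\chi^2)$. The bound follows from \eqref{F2} and Lemma \ref{hol}, since $s_0+\rho-k+1=m+1-\frac k2\ge1$.

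Let $v$ be complex, so that $\chi=1$, and write $k=2r$. We compute $\N(s)$ on the $K$--type $\Phi$. Its multiplicity space in a spherical principal series is the zero weight space $\Phi_0$. The $M_k$--fixed vector $\xi\in\Phi_0$ gives a copy of $\Phi$ in $I(s,1)$, and $\xi$ is fixed by $S_k\times S_m$.

Let $b_i$ be the exterior product of the basis vectors of $\C^{2n}$ of weights $e_i$ and $-e_i$. The products of $r$ distinct $b_i$ form a basis of the zero weight space of $\bigwedge^k\C^{2n}$. So $\Phi_0$ is the irreducible $S_n$--module of shape $(n-r,r)$.

The group $SU(2)$ of the root $2e_n$ fixes all $b_j$. That of $e_i-e_{i+1}$ fixes $b_i+b_{i+1}$, $b_ib_{i+1}$ and the other $b_j$, while $b_i-b_{i+1}$ generates its three--dimensional representation. On that representation the normalized operator of $SL_2(\C)$ at $\nu^z$ is $(1-z)/(1+z)$. Hence the operators of rank one act on $\Phi_0$ by $1$ for the root $2e_n$, and by
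\[
\tau_i\,\frac{z+\tau_i}{z+1},\qquad \tau_i=(i\ \ i+1),
\]
for the root $e_i-e_{i+1}$. In a product of these we move the leading factors $\tau_i$ to the left. What remains is a product of factors $(z+(i\,j))/(z+1)$, where $i,j$ are the original labels of the two letters being interchanged.

Let $x_1,\dots,x_n$ be the exponents of $\Lambda_s$. First move the letters $j=k+1,\dots,n$, in this order, to the left of the letters $1,\dots,k$. On an $S_k$--fixed vector, $(1\,j)(i\,j)$ acts as $(i\,j)$ for $1<i\le k$. Induction on $k$ then shows that the move of the letter $j$ acts on such a vector by
\[
\frac{x_1-x_j+\sum_{i\le k}(i\,j)}{x_1-x_j+k}.
\]
Starting from $\xi$, the vector to which this is applied is also fixed by the permutations of $j,\dots,n$. With $z=x_1-x_n$, the numerator may thus be replaced by $z+Y_j$, where
\[
Y_j=\sum_{i\le k}(i\,j)+\sum_{i>j}(i\,j).
\]
The $Y_j$ are the Jucys--Murphy elements for the ordering $1,\dots,k,n,\dots,k+1$. They act on the Young basis by contents \cite{OV}. So $\prod_j(z+Y_j)$ acts on $\xi$ by $\prod(z+c)$, where $c$ runs over the contents $k,\dots,n-r-1$ and $-1,\dots,r-2$ of the skew shape $(n-r,r)/(k)$. The denominators multiply to $\prod_{c=k}^{n-1}(z+c)$. The whole move therefore multiplies $\xi$ by
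\[
R(z)=\prod_{i=0}^{r-1}\frac{z-1+i}{z+n-1-i},\qquad z=s-r+\tfrac32 .
\]

Next invert the block of size $k$. This acts trivially, since the vector is symmetric in the letters of that block. Finally move the block back. The same computation, with $k$ and $m$ interchanged, gives the factor $R(x_{k+1}+x_1)=R(s-m-r+\frac12)$. At $s=-\frac12$ the first factor is $R(1-r)$, which is finite and non--zero. The second has a simple pole, coming from $i=r-1$.
\end{proof}

Put $\kappa_v=1$ if $v$ is complex, $k$ is even, $k>2m$, and $L_v(s+\frac12,\chi)$ has a pole at $s_0$. In all other cases, including finite $v$, put $\kappa_v=0$.

\begin{prop}\label{arch}
Let $v$ be archimedean and $\re s_0<0$. Then
\[
p(\mu)=\pol a-\kappa_v,\qquad\text{that is,}\qquad \pol\N=\pol d-\kappa_v .
\]
\end{prop}

\begin{proof}
If $2x\notin\Z$, then no factor of rank one and no inverse of such a factor has a pole. Also $\pol d=\kappa_v=0$, and the claim follows. So let $2x\in\Z$. We shall use that $p=\pol a$ at every unitary character, by Lemma \ref{hol}.

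Let $v$ be real. The gamma factors of $a$ at $\mu$ are $\Gamma_\R(x+1-c+\epsilon)$ for $c\in X_1$, and $\Gamma_\R(2x+1-2c)$ for $c\in X_2$. If $x\le\frac12$, the arguments are less than $2$, so a factor has a pole exactly when its argument is an even integer. Passing to $\mu\sigma$ does not change the arguments modulo $2$. Hence $\pol a$ is the same at $\mu$ and $\mu\sigma$ whenever $x\le-\frac12$.

By Lemma \ref{trans}(2) we may now assume $x=0$ or $x=-\frac12$. The first case is unitary. In the second, Lemma \ref{hol} gives $p(\mu\sigma)=\pol a$. By Lemma \ref{trans}, $p(\mu)\ge\pol a$, with equality if $(k,m)$ is not special. If it is special, Lemma \ref{special} gives the opposite inequality.

Let $v$ be complex, and put $z=\max(x,y)$. The gamma factors of $a$ are $\Gamma_\C(z+1-c)$ for $c\in X_1$, and $\Gamma_\C(2z+1-2c)$ for $c\in X_2$. So $\pol a$ depends only on $z$, and for $z\le0$ only on $z$ modulo $1$. The factor $L(s+\frac12,\chi)$ has a pole exactly when $z\in\{-\frac12,-\frac32,\dots\}$. We apply Lemma \ref{trans}(2) with both embeddings.
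\begin{itemize}
\item If $z\ge0$, raise the smaller exponent to $-z$. The resulting character is unitary.
\item If $z$ is a negative integer, raise both exponents to $0$.
\item Otherwise raise both exponents to $-\frac12$. If $(k,m)$ is special, apply Lemma \ref{special}. If not, one more step leads to the unitary character with exponents $(\frac12,-\frac12)$. In this step $z$ goes from $-\frac12$ to $\frac12$. The only factor of $a$ which loses its pole is the one with $c=\frac12\in X_2$, and it is present exactly when $k$ is even.
\end{itemize}
In each case we obtain the stated value.
\end{proof}

\begin{prop}\label{socle}
Let $v$ be archimedean, $k$ odd, $\re s_0<0$ and $\pol\N>0$. Then $J(\mu)$ is the socle of $I(\mu^{-1})$, and it is multiplicity free.
\end{prop}

\begin{proof}
We first show that $I(\mu_0)$ is multiplicity free if $\mu_0$ is unitary. Its Hilbert completion is $L^2(U_k(F_v))$. Take the Fourier transform along the center of $U_k$. Up to a null set, the characters of the center are the non--degenerate quadratic forms $Q$ in $k$ variables. They form finitely many $M_k$--orbits, with stabilizers $O(Q)\times Sp_{2m}$. The fibre at $Q$ is the space of Hilbert--Schmidt operators on the Heisenberg representation with central character $Q$.

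By Mackey's theory, the commutant of $P(F_v)$ is the sum over the orbits of the commutants of the dual pairs $O(Q)\times Sp_{2m}$ in their Weil representations. The two members of a dual pair generate mutually commutant von Neumann algebras \cite[Theorem 6.1]{Ho}. So their joint commutant is commutative; for $m=0$ it is $\C$. The commutant of $G(F_v)$ is then commutative too, as claimed.

The hypotheses force $2x\in\Z$, and $x\in\Z$ if $v$ is real. As $(k,m)$ is not special, the steps in the last proof lead from $\mu$ to a unitary character $\mu_0$, and Lemma \ref{trans}(2) applies to each of them. We get an exact functor $\mathcal T$ with
\[
\mathcal TJ(\mu)=\mathcal TI(\mu^{-1})=I(\mu_0^{-1}),
\]
and with $\mathcal TV\ne0$ for each irreducible submodule $V$ of $I(\mu^{-1})$. Since $\mathcal T$ kills $I(\mu^{-1})/J(\mu)$, we have $V\subset J(\mu)$. Since $I(\mu_0^{-1})$ is multiplicity free, $V$ occurs only once as a composition factor of $I(\mu^{-1})$.

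Consider the functor which takes the contragredient and then conjugates by $\delta_{-1}$. It fixes every irreducible representation up to isomorphism \cite{Ad}. It also fixes $J(\mu)$, by the two properties of $M_v(s)$ stated after \eqref{MN}. So $V$ is also a quotient of $J(\mu)$. Having multiplicity one, it is a direct summand. Thus $J(\mu)$ is semisimple, and the proposition follows.
\end{proof}

\section{Poles and images}\label{global}

We return to the global notation. We begin with a lower bound for the order.

\begin{lem}\label{nocancel}
Let $\re s_0\ge0$, and let $f$ be holomorphic with $f_{s_0}\ne0$. If $\mu^2\ne1$, then $\pol E(s,f)\ge0$. If $\mu^2=1$, then $\pol E(s,f)\ge-1$, and $E(s_0,f)=0$ if and only if $M(s_0)f=-f$.
\end{lem}

\begin{proof}
Fix an idele $\lambda$ with $|\lambda|>1$, and let $\tau$ be left translation by $\mathrm{diag}(\lambda I_k,I_{2m},\lambda^{-1}I_k)$. It multiplies the term $w$ of \eqref{const} by an entire function $c_w(s)$. Up to a common constant, $|c_w(s)|=|\lambda|^{h_w(\re s)}$. We have
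\[
\prod_{w\ne1}(\tau-c_w(s))\,E_{const}(s,f)=\prod_{w\ne1}(c_1(s)-c_w(s))\,f_s .
\]
By Lemma \ref{exp}, the scalar on the right does not vanish at $s_0$ if $\re s_0>0$. If $\re s_0=0$, it has at most a simple zero, coming from $w_0$.

Let $\re s_0=0$ and $E(s_0,f)=0$. Omitting the factor $w_0$ from the product gives $\alpha f+\beta M(s_0)f=0$ with $\alpha\beta\ne0$. If $\mu^2\ne1$, the two terms transform by different characters of $T(\A)$, which is impossible. If $\mu^2=1$, then $\alpha=\beta$, so $M(s_0)f=-f$. The converse follows from \eqref{fe}.
\end{proof}

For the upper bound we write $E$ as a residue, following Langlands. In \cite{He} this is done with the spherical Borel series; we need only two variables. Let $p+1+m'=n$. Let $\mathcal E(z_1,z_2)$ be the Eisenstein series of a holomorphic section of
\[
\chi\nu^{z_1}1_{GL_p}\times\chi'\nu^{z_2}\rtimes1_{Sp_{2m'}}.
\]

\begin{lem}\label{two}
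The poles of $\mathcal E$ lie on lines along which one of $z_1$, $z_2$, $z_1-z_2$, $z_1+z_2$ is constant. Along any line of these four types, the order of the pole of $\mathcal E$ is at most the order, possibly negative, of the Eisenstein series attached respectively to
\[
\chi\nu^{z_1}1_{GL_p}\rtimes1_{Sp_{2m'}},\qquad
\chi'\nu^{z_2}\rtimes1_{Sp_{2m'}},\qquad
\chi\nu^{z_1}1_{GL_p}\times(\chi'\nu^{z_2})^{\pm1}.
\]
\end{lem}

\begin{proof}
Each operator in the constant term is a product of operators of rank one, and each of these depends on only one of the four linear forms. This gives the first claim.

The order along a line can be computed on any non--empty open part of it. On a line $z_2=c$, take $\re z_1$ large. There $\mathcal E$ is a locally uniformly convergent Eisenstein series induced from the series on $Sp_{2m'+2}$, and the bound follows. On a line $z_1-z_2=c$, take $\re(z_1+z_2)$ large and induce from $GL_{p+1}$.

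For a line $z_1=c$, first apply the functional equation which interchanges the two blocks. Its operator depends only on $z_1-z_2$, so it is holomorphic at a general point of the line. Then argue as before. For a line $z_1+z_2=c$, use in the same way the functional equation which inverts $\chi'\nu^{z_2}$.
\end{proof}

Put
\[
q(\mu)=\#\{c\in X_1:\ \mu=\nu^c\}+\#\{c\in X_2:\ \mu^2=\nu^{2c}\}\in\{0,1,2\}.
\]

\begin{thm}\label{right}
Assume $\re s_0\ge0$.
\begin{enumerate}
\item If $\re s_0>0$, then $l(s_0)=q(\mu)$. If this is $0$, the map \eqref{lead} is injective.
\item If $\re s_0=0$, then $l(s_0)=\ord_{s_0}d$. This is $-1$ if $k$ is even and $\mu^2=1$, or if $k=2m+1$ and $\mu=1$. Otherwise it is $0$. The map $E(s_0,\cdot)$ is injective if $\mu^2\ne1$, and its kernel is $\ker(1+M(s_0))$ if $\mu^2=1$.
\end{enumerate}
\end{thm}

\begin{proof}
The claims about kernels are in Lemma \ref{nocancel}. The claims about orders say that
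\begin{equation}\label{claim}
l(s_0)=q(\mu)-[k\text{ even},\ \mu^2=1]-[k=2m+1,\ \mu=1].
\end{equation}

\emph{The upper bound.} We use induction on $n$. The case $k=1$ is Lemma \ref{proj}(2). For $m=0$ we use the theorem on Siegel Eisenstein series (\cite[Proposition 1.6]{Ik}; see also \cite{KR}). It says that, for $S$ large, $d^S(s)E(s,f)$ has at most simple poles in $\re s\ge0$, and only where $q(\mu)=1$. This gives the bound, because $d^S$ and $d$ have the same order at every such point.

Let $2\le k\le2m+1$. In Lemma \ref{two} take $p=k-1$, $m'=m$, $\chi'=\chi$. Along the line
\[
(z_1,z_2)=\big(s+\tfrac12,\ s-\tfrac{k-1}2\big)
\]
the inner series on $GL_k$ has its rightmost pole, which is simple, with residue in $\chi\nu^s1_{GL_k}$. Choose a section with the same restriction to $K$ as a given standard section $f$. The residue of $\mathcal E$ along the line is then a constant non--zero multiple of $E(s,f)$, first for $\re s$ large and hence for all $s$.

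Three further lines of Lemma \ref{two} pass through the point $s=s_0$, each transversally. A meromorphic function without polar divisor is holomorphic. So $l(s_0)$ is at most the sum of the bounds along these three lines. By induction and Lemma \ref{proj}(2), the bounds are
\[
\begin{array}{ll}
z_1: & q(\mu)-[\mu=\nu^\rho]-[\mu^2=\nu^{k-1}]+[k\text{ odd},\ \mu^2=1],\\[2pt]
z_2: & [\mu=\nu^\rho]-[k=2m+1,\ \mu=1],\\[2pt]
z_1+z_2: & [\mu^2=\nu^{k-1}]-[\mu^2=1].
\end{array}
\]
For the last two we have $t=s_0+\rho-k+1$ and $t=2s_0+1$, so that $\re t\ge1$. The sum is the right side of \eqref{claim}.

Let $k>2m+1$ and $m\ge1$. Take $p=k$, $m'=m-1$, $\chi'=1$, and the line $(z_1,z_2)=(s,m)$. The inner series on $Sp_{2m}$ has constant residue there, so we again obtain $E(s,f)$. By induction, the line on which $z_1$ is constant contributes the right side of \eqref{claim} with the two elements $\frac{k+1}2\pm m$ removed from $X_1$. For the lines on which $z_1\mp z_2$ is constant we have $t=s_0+\frac{k+1}2\mp m$, so $\re t>1$. They contribute $[\mu=\nu^{\frac{k+1}2\pm m}]$. The sum is again the right side of \eqref{claim}.

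\emph{The lower bound for $\re s_0>0$.} By Lemma \ref{nocancel} we may assume $q(\mu)>0$. After an imaginary shift of $s$, we have $\chi^2=1$ and $s_0\in\frac{k+1}2+\Z$. The arguments $s_0+1-c$ in $a(s_0)$ are then integers, and the arguments $2s_0+1-2c$ are odd integers. Complete $L$--functions of unitary characters do not vanish at integers. Hence
\[
\pol a=q(\mu)+[\chi=1,\ s_0+1\in X_1].
\]
Choose a finite place $u$, with $\chi_u\ne1$ if $\chi\ne1$. Then $\pol a_u$ equals the last bracket, so $\pol(a/a_u)=q(\mu)$.

Next, $\N_v(s_0)\ne0$ for all $v$. This is Lemma \ref{hol}, unless $v$ is finite and $\chi_v$ is ramified. In that case $\pol a_v=0$, while $\pol M_v\ge0$ by the proof of Proposition \ref{padic}.

Take $f=\otimes f_v$ with $f_u$ supported in the open cell and $M_u(s_0)f_u(1)\ne0$, and take $g$ with $g_u=1$. The terms $w\ne w_0$ of \eqref{const} are integrals over other cells, so they vanish at $g$. Thus
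\[
E_{const}(s,f)(g)\doteq\frac{a(s)\,d_u(s)}{a_u(s)\,d(s)}\ M_u(s)f_u(1)\prod_{v\ne u}\N_v(s)f_v(g_v).
\]
For suitable $f_v$ and $g_v$ this has a pole of order $q(\mu)$.

\emph{The lower bound for $\re s_0=0$.} By Lemma \ref{nocancel} it remains to show that $M(s_0)\ne-1$ when $\mu^2=1$ and $d$ has no pole at $s_0$. Then $k$ is odd. If $\mu\ne1$, choose a finite place $v$ and $\lambda\in F_v^\times$ with $\mu_v(\lambda)=-1$. Conjugation by $\delta_\lambda$ turns $M(s_0)$ into $-M(s_0)$, so $M(s_0)\neq-1$. If $\mu=1$, take $\chi=1$ and $s_0=0$, and include the discriminant factor in the complete zeta function. Then $M(s)$ acts on the spherical vector by $d(-s)/d(s)$, whose value at $0$ is $1$.
\end{proof}

For $\re s_0<0$ put
\[
l_v=\pol d_v-\kappa_v,\qquad \kappa(s_0)=\sum_v\kappa_v .
\]
Thus $\kappa(s_0)=0$ unless $k$ is even and $k>2m$. In that case it is the number of complex places $v$ at which $L_v(s+\frac12,\chi)$ has a pole at $s_0$. Below, $S$ runs over the finite sets of places which contain the archimedean places and those where $\chi$ is ramified.

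\begin{thm}\label{left}
Assume $\re s_0<0$.
\begin{enumerate}
\item The order of the Eisenstein series is
\[
l(s_0)=\ord_{s_0}d+\sum_vl_v=\sup_S\ \ord_{s_0}d^S-\kappa(s_0).
\]
In particular, it is infinite exactly when infinitely many $d_v$ have a pole at $s_0$.
\item Put $l_S=\ord_{s_0}d^S-\kappa(s_0)$. On the sections which are spherical outside $S$, the largest order of a pole is at least $l_S$ and at most $l_S+q(\mu^{-1})$.
\item If $l(s_0)<\infty$, then \eqref{lead} has the same kernel as $\bigotimes_vA(\mu_v)$, and its image is isomorphic to the restricted tensor product $\bigotimes_vJ(\mu_v)$.
\item If $l_v=0$, then $J(\mu_v)=I(\mu_v^{-1})\simeq I(\mu_v)$. If $v$ is finite, $J(\mu_v)$ is the unique irreducible subrepresentation of $I(\mu_v^{-1})$. If $v$ is archimedean, $l_v>0$ and $k$ is odd, $J(\mu_v)$ is the socle of $I(\mu_v^{-1})$ and is multiplicity free.
\end{enumerate}
\end{thm}

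\begin{proof}
All arguments in $a(s_0)$ have negative real part. By the functional equation of Hecke $L$--functions, $a(s_0)$ is finite and non--zero. By Propositions \ref{padic} and \ref{arch}, $\pol\N_v=l_v$ for every $v$. So by \eqref{MN}, on the sections which are spherical outside $S$, the pole of $M(s)$ has the exact order
\[
\ord_{s_0}d+\sum_{v\in S}l_v=l_S .
\]
Its leading coefficient is a non--zero multiple of $\bigotimes_{v\in S}A(\mu_v)$.

For such a section $f$, the section $f'=(s-s_0)^{l_S}M(s)f$ of $I(-s,\chi^{-1})$ is holomorphic at $s_0$, and \eqref{fe} reads
\begin{equation}\label{flip}
(s-s_0)^{l_S}E(s,f)=E(-s,f').
\end{equation}
By Theorem \ref{right}, the right side has a pole of order at most $q(\mu^{-1})$. For suitable $f$ the section $f'$ is non--zero at $s_0$, and then the order is at least $0$ by Lemma \ref{nocancel}. This proves (2), and it proves (1) when $\sum l_v=\infty$.

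Suppose that $\sum l_v<\infty$. We claim that $q(\mu^{-1})=0$. Otherwise $\mu\nu^c=1$ for some $c\in X_1$, or $\mu^2\nu^{2c}=1$ for some $c\in X_2$. The corresponding factor of $d_v$ would then have a pole at every finite place. So $q(\mu^{-1})=0$, and (1) follows from (2).

Now take $S$ so large that $l_S=l(s_0)$. By \eqref{flip}, the map \eqref{lead} is, up to a non--zero scalar, $\bigotimes_vA(\mu_v)$ followed by $E(-s_0,\cdot)$. Here almost all $A(\mu_v)$ are scaled so as to preserve the spherical vectors. The map $E(-s_0,\cdot)$ is injective by Theorem \ref{right}(1), which proves (3).

If $l_v=0$, then $\N_v(s_0)$ is invertible by \eqref{MN} and Lemma \ref{hol}. The rest of (4) is in Propositions \ref{padic} and \ref{socle}.
\end{proof}

\section{Characters of finite order and the case of $Sp_4$}\label{examples}

\begin{prop}\label{finite}
Let $\chi$ have finite order.
\begin{enumerate}
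\item We have $l(s_0)=\infty$ if and only if $-s_0\in X_1\cup X_2$.
\item Let $F=\Q$, $\chi_\infty=\mathrm{sgn}^\epsilon$, and let $x>\rho$ be real. If $x\notin\rho+\Z$, then $l(-x)=0$. If $x\in\rho+\Z$, then
\[
l(-x)=\lfloor k/2\rfloor+\#\{c\in X_1:\ x-c\equiv\epsilon \bmod 2\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
At a finite place, $d_v$ can have a pole only at $s_0=-c+it$ with $c\in X_1\cup X_2$ and $t\in\R$. If $t=0$, it has one at the infinitely many places with $\chi_v=1$. If $t\ne0$, a pole forces $p^{it}$ to be a root of unity, where $p$ is the residue characteristic. This holds for at most one $p$, which proves (1). In (2) we have $\ord_{-x}d=0$, and only the real place contributes to Theorem \ref{left}(1). The formula counts the poles of its gamma factors.
\end{proof}

Let $n=2$ and $F=\Q$, with $\chi$ of finite order. We refer to the arXiv version of \cite{HM}.

For the Heisenberg parabolic subgroup, $X_1=\{2\}$, $X_2=\emptyset$ and $d(s)=L(s+2,\chi)$. We recover the orders in \cite[Theorems 3.6 and 3.7]{HM}. These include the zero at $s=-1$ for $\chi=1$, and the infinite order at $s=-2$.

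For the Siegel parabolic subgroup, $X_1=\{\frac32\}$, $X_2=\{\frac12\}$ and
\[
d(s)=L(s+\tfrac32,\chi)L(2s+1,\chi^2).
\]
Here our results differ from \cite{HM} in two places.
\begin{itemize}
\item Two cases must be excluded from \cite[Theorem 4.3(1)]{HM}: the pole at $s=\frac32$ for $\chi=1$, and the zero at $s=0$ for $\chi^2=1$.
\item By Proposition \ref{finite}(2), the pole at a half--integer $s<-\frac32$ is double when $s+\frac32\equiv\epsilon\bmod 2$, whereas \cite[Theorem 4.4(5)]{HM} gives a simple pole. For $\chi=1$ this first happens at $s=-\frac72$.
\end{itemize}

The term $\kappa$ is also needed already for $Sp_4$. Let $F$ be imaginary quadratic, $k=n=2$, $\chi=1$ and $s_0=-\frac52$. Then every $d^S$ has a double zero at $s_0$, but $l(s_0)=1$.

\begin{thebibliography}{99}

\bibitem{Ad} J. Adams, \emph{The real Chevalley involution}, Compos. Math. 150 (2014).

\bibitem{Ba} D. Barbasch, \emph{The unitary spherical spectrum for split classical groups}, J. Inst. Math. Jussieu 9 (2010).

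\bibitem{Ha1} M. Hanzer, \emph{Degenerate Eisenstein series for symplectic groups}, Glas. Mat. 50 (2015), 289--332.

\bibitem{Ha2} M. Hanzer, \emph{Non-Siegel Eisenstein series for symplectic groups}, Manuscripta Math. 155 (2018).

\bibitem{HM} M. Hanzer and G. Mui\'c, \emph{Degenerate Eisenstein series for $Sp(4)$}, arXiv:1305.0097.

\bibitem{He} D. G. Hegde, \emph{Poles of unramified degenerate Eisenstein series}, arXiv:2401.13093.

\bibitem{Ho} R. Howe, \emph{Transcending classical invariant theory}, J. Amer. Math. Soc. 2 (1989).

\bibitem{Hs} C.-H. Hsu, \emph{Asymptotics of Schwartz functions}, arXiv:2112.02403.

\bibitem{Ik} T. Ikeda, \emph{On the location of poles of the triple $L$--functions}, Compositio Math. 83 (1992), 187--237.

\bibitem{JS} H. Jacquet and J. A. Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. 103 (1981).

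\bibitem{KR} S. Kudla and S. Rallis, \emph{Poles of Eisenstein series and $L$--functions}, in Festschrift in honor of I. I. Piatetski-Shapiro, Part II, Israel Math. Conf. Proc. 3, 1990.

\bibitem{KR2} S. Kudla and S. Rallis, \emph{A regularized Siegel--Weil formula: the first term identity}, Ann. of Math. 140 (1994).

\bibitem{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.

\bibitem{OV} A. Okounkov and A. Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. 2 (1996).

\bibitem{Sh} F. Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$--adic groups}, Ann. of Math. 132 (1990).

\bibitem{Vo} D. A. Vogan, \emph{Irreducibility of discrete series representations for semisimple symmetric spaces}, Adv. Stud. Pure Math. 14 (1988).

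\bibitem{VW} D. A. Vogan and N. R. Wallach, \emph{Intertwining operators for real reductive groups}, Adv. Math. 82 (1990).

\end{thebibliography}

\end{document}
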